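\documentclass[12pt,a4paper]{amsart}

\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{amsmath,amssymb}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\T{{\mathbb T}}
\def\M{{\mathfrak M}}
\def\cO{{\mathcal O}}
\def\cK{{\mathcal K}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Kirwan surjectivity for bow varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the cohomology ring of a non-empty bow variety of finite or affine type~$A$ is generated by tautological classes if and only if no D5 charge exceeds a later one by more than one. For an arbitrary bow variety these classes generate the Chow ring and the pure part of the cohomology. They also generate the equivariant cohomology modulo torsion, but in general not the whole of it, even if there are torus fixed points.
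\end{abstract}

\maketitle

\section{INTRODUCTION}

A brane diagram is an oriented circle with $m\ge 1$ marked points called NS5 branes, $n\ge 1$ marked points called D5 branes, and a non-negative integer $d_x$ on each arc $x$ between neighbouring branes. Such a diagram defines a bow variety $X$, which is a smooth quasiprojective symplectic variety. These spaces were introduced in \cite{Che} and described in terms of linear algebra in \cite{Tak,NT}. If one of the numbers $d_x$ is zero, then the circle can be cut to a line, and $X$ is said to be of finite type.

The variety $X$ is a quotient by a free action of the group $G=\prod_x GL(d_x)$, so it carries tautological vector bundles of ranks $d_x$. They are equivariant with respect to a torus $\T=(\C^*)^{n+2}$. For a subtorus $T\subset\T$ their Chern classes define the Kirwan map
$$
\kappa_T\colon H^*_{G\times T}(pt)\to H^*_T(X).
$$
Cohomology is taken with rational coefficients, unless stated otherwise.

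The jump of a D5 brane is the number on the arc after it minus the number on the arc before it. If all jumps vanish, then $X$ is a Nakajima quiver variety. In this case $\kappa_T$ is surjective by \cite{MN1}, and an equivariant class is determined by its restriction to the finite set $X^\T$. The theory of characteristic classes of bow varieties \cite{RS} is written in terms of tautological classes and their restrictions to fixed points, so one would like to know when these two properties persist.

In \cite{Ji} it was shown that the non-equivariant Kirwan map can fail to be surjective and that the restriction to $X^\T$ can fail to be injective. On the other hand, it was proved there that the equivariant cohomology is concentrated in even degrees, if the fixed points are indexed by two-row matrices. A class of bow varieties without odd cohomology was found in \cite{GR}. This leaves two questions. For which bow varieties does Kirwan surjectivity hold? Does it always hold equivariantly, at least if $X^\T\ne\emptyset$? We answer both of them.

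Lift the diagram to the universal cover of the circle and number the branes of each kind consecutively by integers. Let $p_j$ be the number of the last NS5 brane before the $j$-th D5 brane. The charge of this D5 brane is
$$
c_j=p_j+(\text{the jump of the $j$-th D5 brane}),\qquad j\in\Z.
$$
We have $c_{j+n}=c_j+m$.

\begin{theorem}\label{theorem: criterion}
For a non-empty bow variety $X$ the following conditions are equivalent:
\begin{enumerate}
\item the Chern classes of the tautological bundles generate the ring $H^*(X;\Z)$;
\item $H^{odd}(X)=0$;
\item the restriction map $H^*_\T(X)\to H^*_\T(X^\T)$ is injective;
\item $X$ has a paving by affine spaces;
\item $c_i\le c_j+1$ for all integers $i<j$.
\end{enumerate}
\end{theorem}

Surjectivity of the rational non-equivariant Kirwan map follows from (1) and implies (2), so it can be added to this list. The implication $(5)\Rightarrow(4)$ is essentially known. In finite type, condition~(5) is the almost dominance condition of \cite{KP}, and for affine type see \cite{GR}. We include a short proof of it. The new parts are the generation statement and the necessity of~(5).

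The image of the Kirwan map can be described without any assumption on the charges. The mixed Hodge structure on $H^i_T(X)$ has weights at least $i$. The subring $\bigoplus_i W_iH^i_T(X)$ is called the pure part of $H^*_T(X)$.

\begin{theorem}\label{theorem: pure}
Let $X$ be any bow variety. The Chern classes of the tautological bundles generate the integral Chow ring of $X$. For every subtorus $T\subset\T$ the image of $\kappa_T$ is the pure part of $H^*_T(X)$.
\end{theorem}

For multiplicative quiver varieties an analogous description of the pure part was obtained in~\cite{MN2}.

\begin{corollary}
Every class in $H^*_\T(X)$ is the sum of a class from the image of $\kappa_\T$ and an $H^*_\T(pt)$-torsion class.
\end{corollary}
\begin{proof}
The set $X^\T$ is finite, so $H^*_\T(X^\T)$ is pure. The restriction map to it is strict for the weight filtration. Hence its image coincides with the image of the pure part of $H^*_\T(X)$. Its kernel is torsion by the localization theorem.
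\end{proof}

The torsion class cannot be omitted, so the answer to the second question is negative.

\begin{theorem}\label{theorem: odd}
Suppose that $X^\T\ne\emptyset$ and that $c_i\ge c_j+2\ge c_k+4$ for some $i<j<k$. Then $H^{odd}_\T(X)\ne 0$. In particular, $\kappa_\T$ is not surjective.
\end{theorem}

An example is given by the diagram
$$
0\times 4\times 6\times 6\circ 4\circ 2\circ 1\circ 0,
$$
where $\times$ is a D5 brane and $\circ$ is an NS5 brane. Its charges are $4,2,0$. It has a fixed point, given by a nilpotent operator with Jordan blocks of sizes $4$ and $2$ and by the kernels of its powers. We do not obtain a numerical criterion for the surjectivity of $\kappa_\T$ in the cases not covered by condition~(5) or by Theorem~\ref{theorem: odd}.

There are two ingredients in the proofs. The first one is an open embedding of an arbitrary bow variety into a quiver variety. It is a relative of the birational maps between generalized slices and zastava spaces from \cite{BFN1}. The second one is a choice of a one-dimensional subtorus that scales the symplectic form with weight one. For Hilbert schemes and cyclic quiver varieties the fixed point sets of such subtori were compared in \cite{BuFN}. We show that, if (5) fails, then a suitable subtorus detects an open Richardson variety, and that this variety contributes to $H^*_\T(X)$. Richardson varieties appear in a similar way in the study of fixed points on zastava spaces in \cite{BFN2}.

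\subsection{\it Organization of the paper}

Section~\ref{section: bow} collects the facts about bow varieties that we use. Theorem~\ref{theorem: pure} is proved in Section~\ref{section: pure}, and Theorems~\ref{theorem: criterion} and~\ref{theorem: odd} in Section~\ref{section: criterion}.


\section{BOW VARIETIES}\label{section: bow}

Here we fix the notation, following \cite{NT} up to signs.

\subsection{\it Definition}

Put $V_x=\C^{d_x}$. When a brane is fixed, the indices $-$ and $+$ refer to the arcs before and after it. Let $Z$ be the variety of the following collections:
\begin{itemize}
\item for each arc, an operator $B_x\in\End V_x$;
\item for each NS5 brane, maps $C\colon V_-\to V_+$ and $D\colon V_+\to V_-$ with $B_-=DC$ and $B_+=CD$;
\item for each D5 brane, a map $A\colon V_-\to V_+$, a vector $a\in V_+$ and a covector $b\in V_-^*$ with
\begin{gather}\label{formula: triangle}
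B_+A-AB_-+ab=0.
\end{gather}
\end{itemize}
At each D5 brane two more conditions are imposed:
\begin{itemize}
\item[(S1)] $\ker A\cap\ker b$ contains no non-zero $B_-$-invariant subspace;
\item[(S2)] no proper $B_+$-invariant subspace of $V_+$ contains $\im A$ and $a$.
\end{itemize}

We call a collection of subspaces $S_x\subset V_x$ admissible, if it is preserved by all maps $A,B,C,D$, contains all vectors $a$, and every $A$ induces an isomorphism $V_-/S_-\to V_+/S_+$. A point of $Z$ is stable, if the only admissible collection is $S_x=V_x$. The bow variety is the quotient $X=Z^s/G$ of the set of stable points.

An element $(u_1,\ldots,u_n,t_1,t_2)\in\T$ acts by
\begin{gather}\label{formula: action}
(A,B,C,D,a_j,b_j)\mapsto(A,\,qB,\,t_1C,\,t_2D,\,u_ja_j,\,qu_j^{-1}b_j),\qquad q=t_1t_2.
\end{gather}
The index of $u_j$ is read modulo $n$. In finite type one of the last two factors of $\T$ is redundant and is usually omitted. This only removes a polynomial variable from the equivariant cohomology.

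\subsection{\it Normal form of a D5 brane}

The next lemma is a form of the Hurtubise normal form, see \cite{Tak,NT}.

\begin{lemma}\label{lemma: normal form}
Suppose that a D5 brane has jump $k\ge 0$ and that \eqref{formula: triangle} holds. Then {\rm (S1)} and {\rm (S2)} together are equivalent to the invertibility of the map
\begin{gather}\label{formula: frame}
(A,a,B_+a,\ldots,B_+^{k-1}a)\colon V_-\oplus\C^k\to V_+.
\end{gather}
\end{lemma}
\begin{proof}
Invertibility clearly implies (S1) and (S2). Assume these two conditions and suppose that $\ker A\ne 0$. For $v\in\ker A$ we have $AB_-v=b(v)a$. If $b(\ker A)=0$, then $\ker A$ is $B_-$-invariant, contrary to (S1). Hence $a\in\im A$. Then $\im A$ is $B_+$-invariant, and $A$ is onto by (S2). This is impossible, because $k\ge 0$. Thus, $A$ is injective.

Let $L_l=\im A+\langle a,\ldots,B_+^{l-1}a\rangle$. If $L_{l+1}=L_l$, then $L_l$ contains $a$ and is $B_+$-invariant, so $L_l=V_+$. Therefore, the dimension grows by one at each step until we reach $L_k=V_+$.
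\end{proof}

Negative jumps are treated by transposition. One reverses the circle, dualizes all spaces and replaces $(A,a,b)$ by $(A^t,b^t,-a^t)$. This preserves the equations, interchanges (S1) with (S2) and changes the signs of the jumps. In particular, the variety $Z$ is affine.

\subsection{\it Known results}

We use the following facts.
\begin{itemize}
\item[(B1)] The set $Z^s$ is the semistable locus for a character of $G$. The action of $G$ on it is free, and $X$ is smooth and projective over the affine quotient $Z/\!/G$ \cite{NT}.
\item[(B2)] Suppose that neighbouring branes of different kinds separate arcs with numbers $d_1,d_2,d_3$, and that $X\ne\emptyset$. Exchange the two branes and replace $d_2$ by $d_1+d_3+1-d_2$. Then the new number is non-negative, and the new bow variety is isomorphic to $X$, equivariantly up to an automorphism of $\T$ \cite{NT,RS}. This is the Hanany--Witten transition. It does not change the charges.
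\item[(B3)] The set $X^\T$ is finite. The same is true for a quiver variety of a cyclic quiver with any generic stability parameter \cite{NT,Nak,GR}.
\item[(B4)] The integral cohomology ring of a quiver variety with a generic stability parameter is generated by the Chern classes of its tautological bundles \cite{MN1}.
\end{itemize}

Suppose that a torus acts on a smooth variety with finitely many fixed points, and that the variety is equivariantly projective over an affine variety which some one-parameter subgroup contracts to a point. Then a nearby generic one-parameter subgroup gives a paving by affine spaces \cite{BB1,BB2}. For a smooth variety with such a paving, the cycle map from the Chow ring to the integral cohomology is an isomorphism \cite[Example~19.1.11]{Ful}.


\section{PROOF OF THEOREM \ref{theorem: pure}}\label{section: pure}

We may assume that $X\ne\emptyset$. The theorem rests on the following lemma.

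\begin{lemma}\label{lemma: embedding}
There is a quiver variety $\M$ of a cyclic quiver with a generic stability parameter, an action of $\T$ on $\M$ by rescaling the arrows, and an equivariant open embedding $X\subset\M$. The restriction of each tautological bundle of $\M$ is the direct sum of a tautological bundle of $X$ and of characters of $\T$.
\end{lemma}

Let us deduce the theorem. By (B3) the variety $\M$ has an affine paving, so by (B4) its Chow ring is generated by tautological classes. The restriction of Chow rings to an open subset is surjective. This gives the first statement.

By (B4) and the Leray--Hirsch theorem, tautological classes generate $H^*_T(\M)$ over $H^*_T(pt)$. Hence the image of $H^*_T(\M)$ in $H^*_T(X)$ lies in the image of $\kappa_T$. The latter lies in the pure part, because Chern classes are pure. The pure part of the cohomology of a smooth variety is the image of the cohomology of any smooth compactification \cite[Corollaire~3.2.17]{Del}. So the restriction to an open subset is surjective on pure parts. We apply this to the smooth finite-dimensional approximations of the Borel constructions of $X$ and $\M$. It follows that the image of $H^*_T(\M)$ contains the pure part of $H^*_T(X)$, which gives the second statement.

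\begin{proof}[Proof of Lemma \ref{lemma: embedding}]
We first ignore stability. Take a D5 brane with jump $k\ge 1$. Insert a new NS5 brane just before it, and put a space $W$ of dimension $\dim V_-+1$ on the new arc between them. The jump becomes $k-1$. Denote the maps at the two branes of the new diagram by
$$
C'\colon V_-\to W,\quad D'\colon W\to V_-,\quad A'\colon W\to V_+,\quad a'\in V_+,\quad b'\in W^*,
$$
and let $Z'$ be the corresponding variety of collections. Consider the open subset $Z'_\circ\subset Z'$ where the map $(D',b')\colon W\to V_-\oplus\C$ is invertible. It is the product of $GL(W)$ and the slice on which this map is the identity.

On the slice, the equation $D'C'=B_-$ says that $C'v=(B_-v,-b(v))$ for a unique $b\in V_-^*$. Write $A'(v,\lambda)=Av+\lambda a$. The operator on $W$ is $C'D'$, so equation~\eqref{formula: triangle} for the new diagram reads
$$
(B_+A-AB_-+ab)v+\lambda(B_+a+a')=0\qquad\text{for all $(v,\lambda)$}.
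$$
Thus, it says that $(A,a,b)$ satisfies \eqref{formula: triangle} and that $a'=-B_+a$. The map \eqref{formula: frame} for the new diagram is $(A,a,-B_+a,\ldots,-B_+^{k-1}a)$. By Lemma~\ref{lemma: normal form}, conditions (S1) and (S2) hold for the new data exactly when they hold for the old data. So the slice is $Z$, and we obtain a $G$-equivariant principal $GL(W)$-bundle $Z'_\circ\to Z$.

Let $u$ be the character by which $\T$ acts on $a$. We let $\T$ act on the new maps by
$$
(C',D',A',a',b')\mapsto(qC',D',A',qua',u^{-1}b').
$$
Then $Z'_\circ\to Z$ is $\T$-equivariant. At the D5 brane the action again has the form \eqref{formula: action}, with $qu$ in place of $u$. The map $(D',b')$ identifies the new tautological bundle with the sum of an old one and a character.

We repeat this construction, or its transpose, until all jumps vanish. Then all maps $A$ are invertible, and we use a part of the gauge group to make them identities. Eliminating the operators $B_x$, we are left with one equation $D_{h+1}C_{h+1}-C_hD_h+\sum ab=0$ for each pair of consecutive NS5 branes $h,h+1$, the sum being over the D5 branes between them. These equations define the zero fibre $M$ of the moment map of a framed cyclic quiver. Let $G'$ be its gauge group. At each step we passed to the non-vanishing locus of a semi-invariant on an affine variety. Therefore, there are a semi-invariant $f$ on $M$, a homomorphism $G'\to G$ and an equivariant morphism $\{f\ne 0\}\to Z$ that induces an isomorphism of quotient stacks
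$$
[\{f\ne 0\}/G']\cong[Z/G].
$$

It remains to choose the stability parameter. By (B1), the set $Z^s$ is the union of the non-vanishing loci of finitely many semi-invariants $s_i$ of the same weight. Pull them back to $\{f\ne 0\}$. For large $l$ the functions $f^ls_i$ extend to semi-invariants on $M$ of a common weight $\theta_0$, vanishing where $f$ does. The group $G'$ acts freely on the affine open sets $\{f^ls_i\ne 0\}$, so all their points are $\theta_0$-stable. By King's criterion \cite{Kin}, the $\theta$-stability of a point is given by strict linear inequalities on $\theta$ taken from a finite list. Hence all these points remain stable for every rational $\theta$ close to $\theta_0$. Choose a generic such $\theta$ and let $\M$ be the corresponding quiver variety. Then $X$ is the image in $\M$ of the open set $\bigcup_i\{f^ls_i\ne 0\}$.
\end{proof}


\section{PROOF OF THEOREMS \ref{theorem: criterion} AND \ref{theorem: odd}}\label{section: criterion}

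Let $\varepsilon_1,\ldots,\varepsilon_k$ be the standard basis of $\C^k$. In the variety of full flags $E_\bullet$ in $\C^k$ consider the two big cells
$$
\Omega=\{E_i\cap\langle\varepsilon_{i+1},\ldots,\varepsilon_k\rangle=0\text{ for all }i\},\qquad
\Omega'=\{E_i\cap\langle\varepsilon_1,\ldots,\varepsilon_{k-i}\rangle=0\text{ for all }i\}.
$$
Their intersection $R_k=\Omega\cap\Omega'$ is an open Richardson variety, with an action of the diagonal torus.

We say that a variety with a torus action has torsion, or has odd classes, if its equivariant cohomology has a non-zero torsion element over the equivariant cohomology of a point, or a non-zero element of odd degree. Neither property changes if the torus is multiplied by a torus that acts trivially. We need three lemmas.

\begin{lemma}\label{lemma: paving}
If $X\ne\emptyset$ and $c_i\le c_j+1$ for all $i<j$, then $X$ has an affine paving.
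\end{lemma}

\begin{lemma}\label{lemma: reduction}
Suppose that $X^\T\ne\emptyset$ and that $j_1<\ldots<j_k$ are distinct modulo $n$. Then there is a bow variety $Y$ of finite type that has a fixed point and $k$ D5 branes, of charges $c_{j_1},\ldots,c_{j_k}$ up to a common summand, with the following property. If $Y$ has torsion, or has odd classes, then so does $X$.
\end{lemma}

\begin{lemma}\label{lemma: Richardson}
Let $Y$ be a bow variety of finite type that has a fixed point and $k$ D5 branes, with $c_j\ge c_{j+1}+2$ for $1\le j<k$. If $R_k$ has torsion, or has odd classes, then so does $Y$.
\end{lemma}

Let us derive the theorems. The variety $R_2\cong\C^*$ has no fixed points, so it has torsion. The variety $R_3$ consists of the flags $\C v\subset\ker\varphi$ with $v_1v_3\varphi_1\varphi_3\ne 0$. The function
$$
\frac{\varphi_1v_1}{\varphi_3v_3}\colon R_3\to\C^*
$$
is torus-invariant and has the section $z\mapsto(v,\varphi)=((1,1,1),(z,-1-z,1))$. So the generator of $H^1(\C^*)$ pulls back to a non-zero equivariant class, and $R_3$ has odd classes.

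Since $c_{j+n}>c_j$, the indices of a decreasing subsequence of charges are distinct modulo $n$. Therefore, Theorem~\ref{theorem: odd} follows from Lemmas~\ref{lemma: reduction} and~\ref{lemma: Richardson} with $k=3$.

In Theorem~\ref{theorem: criterion} the implication $(5)\Rightarrow(4)$ is Lemma~\ref{lemma: paving}. The implication $(4)\Rightarrow(1)$ follows from the statement about the Chow ring in Theorem~\ref{theorem: pure}, and $(1)\Rightarrow(2)$ is trivial. If (2) holds, then $H^*_\T(X)$ is a free module, and the localization theorem gives (3). Finally, if (3) holds, then $X^\T\ne\emptyset$ and $X$ has no torsion. Lemmas~\ref{lemma: reduction} and~\ref{lemma: Richardson} with $k=2$ then give~(5).

\begin{proof}[Proof of Lemma \ref{lemma: paving}]
Put $p_j'=\min_{l\ge j}c_l$. This sequence is non-decreasing, $p'_{j+n}=p'_j+m$, and $c_j-p'_j\in\{0,1\}$ by the assumption. If $p_j<p'_j$, then the same inequality holds for the last D5 brane before the next NS5 brane, and we move that D5 brane forward by (B2). The case $p_j>p'_j$ is symmetric. After finitely many transitions we have $p_j=p'_j$ for all $j$. So we may assume that all jumps are $0$ or $1$.

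Consider the one-parameter subgroup with $t_1=t_2=t$, with $u_j=t$ at the branes of jump $0$, and with $u_j=1$ at the branes of jump $1$. It does not change the maps \eqref{formula: frame}, which are now $A$ and $(A,a)$ respectively, and it scales all the other data by positive powers of $t$. By Lemma~\ref{lemma: normal form}, every point of $Z$ has a limit in $Z$ as $t\to 0$. A limit point consists only of the chains of isomorphisms \eqref{formula: frame} between consecutive NS5 branes. Since $m\ge 1$, all such points lie in one $G$-orbit. Thus, the subgroup contracts $Z/\!/G$ to a point. By (B1) and (B3), the variety $X$ has an affine paving.
\end{proof}

In the remaining two proofs we use localization in the following form. Let $T\subset\T$ be a subtorus and let $\cK$ be an equivariant constructible complex on a $\T$-variety $P$. The map $H^*_\T(P,\cK)\to H^*_\T(P^T,\cK)$ becomes an isomorphism after inverting the characters that are non-trivial on $T$, see \cite[Section~6]{GKM}. Suppose that its target is, up to an even shift, $H^*_\T(R)$ for a variety $R$ on which $T$ acts trivially. Then the target is $H^*_{\T/T}(R)\otimes H^*_T(pt)$, and these characters are not zero divisors on it. Hence
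\begin{itemize}
\item[$(*)$] if $R$ has torsion, or has odd classes, then $H^*_\T(P,\cK)$ has a non-zero torsion element, or a non-zero element of odd degree, respectively.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{lemma: reduction}]
We use the weight decomposition of a fixed point, as in \cite{NT,Nak}. Let $T\subset\T$ be the subtorus
$$
t_1t_2=1,\qquad u_{j_1}t_1^{-p_{j_1}}=\ldots=u_{j_k}t_1^{-p_{j_k}}.
$$
Choose $z\in Z^s$ over a point of $X^\T$. The action of $G$ is free, so there is a homomorphism $\rho\colon T\to G$ with $\tau\cdot z=\rho(\tau)z$ for $\tau\in T$. Let $Z^\rho\subset Z$ be the set of all points that satisfy this equation. The quotient $X^\rho$ of $Z^\rho\cap Z^s$ by the centralizer of $\rho$ is open and closed in $X^T$.

Decompose each $V_x$ into the weight spaces $V_x^\chi$ of $\rho$. At a point of $Z^\rho$ the maps $A$ and $B$ preserve the weights, $C$ multiplies them by $t_1$, and $D$ multiplies them by $t_1^{-1}$. The vector $a_j$ and the covector $b_j$ are supported in weight $u_j$. The character $t_1$ has infinite order, so the pairs $(x,\chi)$ are arranged in lines, each of which is a copy of the universal cover of the circle. A point of $Z^\rho$ is a direct sum of collections indexed by these lines.

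Conditions (S1), (S2) and stability can be checked on the summands. Indeed, the largest subspace as in (S1) and the smallest subspace as in (S2) are unique, hence graded. The same argument applies to stability, since the intersection $S$ of two admissible collections is admissible. To see this, note that $V_-/S_-$ embeds in the sum of the two given quotients, so $A\colon V_-/S_-\to V_+/S_+$ is injective. It is surjective by (S2), because $\im A+S_+$ is $B_+$-invariant and contains $a$.

Call the copy of the $j$-th D5 brane in weight $u_j$ active. At any other copy we have $a=b=0$. There (S1) and (S2) say that $A$ is an isomorphism intertwining $B_-$ and $B_+$, so this copy can be erased. In particular, the jump of an active copy equals the jump of the original brane. By the choice of $T$, one of the lines contains exactly the active copies of the branes $j_1,\ldots,j_k$, in the same relative positions as on the universal cover. Only finitely many spaces on this line are non-zero. It therefore defines a bow variety $Y$ of finite type with the required charges.

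We obtain $X^\rho=Y\times Y'$, where $Y'$ comes from the other lines. The torus $\T$ acts on both factors by \eqref{formula: action}, and on $Y$ it acts through the projection onto the torus of $Y$. The point $z$ gives a fixed point in each factor. Hence $H^*_\T(Y)$ is a direct summand of $H^*_\T(X^T)$. It remains to apply $(*)$ to the constant sheaf on $X$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma: Richardson}]
We begin with a description of $Y$ by matrices, compare \cite{Ji}. Add NS5 branes with zeros on both sides at the left end of the line, and then move all NS5 branes to the right of all D5 branes by (B2). The jumps become the numbers $c_j$ up to a common summand. They are positive, if enough branes were added. We denote them again by $c_j$. Let $V_j$ be the space after the $j$-th D5 brane, let $V=V_k$, and let $B$ be the operator on $V$.

By Lemma~\ref{lemma: normal form}, the vectors
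$$
e_{j,l}=A_k\cdots A_{j+1}B_j^la_j,\qquad 1\le j\le k,\quad 0\le l<c_j,
$$
form a basis of $V$, and similarly for every $V_j$. These bases fix the gauge on $V_1,\ldots,V_k$. The remaining parameters are the covectors $b_j\in V_{j-1}^*$ and the vectors $B_j^{c_j}a_j\in V_j$, and they are arbitrary. By \eqref{formula: triangle}, they identify the D5 part of the data with the affine space $P\subset\End V$ of all matrices $B$ such that
\begin{gather}\label{formula: slice}
\begin{aligned}
Be_{j,l}&\in e_{j,l+1}+\langle e_{i,0}\mid i>j\rangle\qquad\text{for $l<c_j-1$},\\
Be_{j,c_j-1}&\in\langle e_{i,l}\mid i\le j\rangle+\langle e_{i,0}\mid i>j\rangle.
\end{aligned}
\end{gather}

An admissible collection contains all spaces $V_j$, since the leftmost space is zero. Together with these spaces, the images of the maps $C_h\cdots C_1$ form an admissible collection. So stability means that all maps $C_h$ are surjective. The NS5 part of the data is then equivalent to the flag $F_h=\ker(C_h\cdots C_1)$ in $V$, subject to $BF_h\subset F_{h-1}$. We get
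$$
Y=\pi^{-1}(P),\qquad\text{where}\quad\pi\colon\{(B,F_\bullet)\mid BF_h\subset F_{h-1}\}\to\End V
$$
is the projection from the cotangent bundle of a partial flag variety. The torus $\T$ of $Y$ acts by
$$
(B,F_\bullet)\mapsto(qg^{-1}Bg,\,g^{-1}F_\bullet),\qquad ge_{j,l}=u_jq^le_{j,l}.
$$

Now let $T\subset\T$ be the one-dimensional subtorus $t_1=1$, $t_2=t$, $u_j=t^j$. Grade $V=\bigoplus V^d$ by $\deg e_{j,l}=j+l$. Then $P^T$ consists of the matrices \eqref{formula: slice} that raise the degree by one. Put $s_j=j+c_j$. By the assumption, $s_1>\ldots>s_k>k$. We identify $V^d$ with the span of the vectors $\varepsilon_j$ with $j\le d<s_j$, by $e_{j,d-j}\mapsto\varepsilon_j$. In particular, $V^k=\C^k$. A point of $P^T$ is the following set of maps:
\begin{itemize}
\item for $j\le k$, an arbitrary section $V^{j-1}=\C^{j-1}\to V^j=\C^j$ of the coordinate projection;
\item for $j\le k$, an arbitrary retraction $V^{s_j-1}=\C^j\to V^{s_j}=\C^{j-1}$ of the coordinate inclusion;
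\item the identity map in all other degrees.
\end{itemize}
Put $\sigma_i=s_{k+1-i}$, so that $\sigma_1<\ldots<\sigma_k$, and define two full flags in $\C^k$ by
$$
E_i=\im(V^i\to V^k),\qquad K_i=\ker(V^k\to V^{\sigma_i}).
$$
The sections are the usual coordinates on the cell $\Omega\ni E_\bullet$, and the retractions are the usual coordinates on the cell $\Omega'\ni K_\bullet$. Thus, $P^T\cong\Omega\times\Omega'$, and $\T$ acts here through a surjection onto the diagonal torus.

Let $w\in S_k$ be the relative position of $E_\bullet$ and $K_\bullet$. A basis adapted to both flags shows that the Jordan blocks of $B$ have sizes $\sigma_{w(i)}-i$, $1\le i\le k$. Suppose that $i<i'$ and $w(i)>w(i')$. If we exchange these two values of $w$, then the two sizes are replaced by two numbers with the same sum, both smaller than $\sigma_{w(i)}-i$. So the Jordan type strictly decreases in the dominance order. Let $\cO\subset\End V$ be the nilpotent orbit with blocks of sizes $\sigma_i-i$. We conclude that $\cO$ lies in the closure of the orbit of every point of $P^T$, and that
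\begin{gather}\label{formula: Richardson}
P^T\cap\overline{\cO}=P^T\cap\cO=\{E_\bullet=K_\bullet\}\cong R_k.
\end{gather}

The variety $Y$ has a fixed point, so the image of $\pi$ meets $P^T$. This image is closed and $GL(V)$-invariant, hence it contains $\cO$. The map $\pi$ is semismall. By \cite{BM}, the intersection complex of every orbit in its image is a direct summand of $R\pi_*\Q$ up to an even shift, the multiplicity being a positive Kostka number. So $R\pi_*\Q$ has a $GL(V)\times\C^*$-equivariant direct summand $\cK$ that is supported on $\overline{\cO}$ and restricts on $\cO$ to the constant sheaf in an even degree.

By proper base change, $H^*_\T(P,\cK)$ is a direct summand of $H^*_\T(Y)$. By \eqref{formula: Richardson}, the module $H^*_\T(P^T,\cK)$ is $H^*_\T(R_k)$ up to an even shift. The statement now follows from $(*)$.
\end{proof}

This finishes the proofs of Theorems~\ref{theorem: criterion} and~\ref{theorem: odd}.

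\end{document}
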